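\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Zariski's theorem in positive characteristic beyond toric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tyomkin proved that Zariski's bound for the dimension of a family of curves of given geometric genus holds on toric surfaces in every characteristic. We prove the bound, with tangency conditions, for every Frobenius split surface pair. We also prove a logarithmic form of it for every surface pair whose interior has a non-algebraic class in $\ell$-adic $H^2$. Either result contains Tyomkin's. The expected bound follows, in all genera and all characteristics, for del Pezzo surfaces, Looijenga pairs, and non-supersingular K3 and abelian surfaces. We then prove the second half of Zariski's theorem, the nodality of the general curve, on all del Pezzo surfaces of degree at least $3$ except the Fermat cubic in characteristic $2$, where it is false.
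\end{abstract}

\maketitle

\section{Introduction}

\subsection{Known results}
In characteristic zero, Zariski \cite{Za} proved that a family of integral curves $\Gamma$ of geometric genus $g$ on $S=\PP^2$ has dimension at most $-K_S\cdot\Gamma+g-1$, and that its general member is nodal if equality holds. Versions for other surfaces, and with tangency conditions along a curve $E\subset S$, follow from the first-order deformation theory of the normalization map \cite{AC,CH,Va}. This method fails in characteristic $p$, because a family may admit a simultaneous normalization only after an inseparable base change. The bound itself can fail, for instance for the fibres of a quasi-elliptic fibration.

The best results we know in characteristic $p$ are the following.
\begin{itemize}
\item Tyomkin \cite{Ty} proved the bound, with tangency conditions, when $S$ is toric and $E$ is its toric boundary. His proof is tropical. He also showed that nodality can fail on weighted projective planes.
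\item Christ, He and Tyomkin proved nodality for $\PP^2$ \cite{CHT23}, and for a class of polarized toric surfaces containing the Hirzebruch surfaces and the toric del Pezzo surfaces \cite{CHT22,CHT25}.
\item In genus $0$, Beheshti, Lehmann, Riedl and Tanimoto \cite[Theorem 1.1]{BLRT} proved the bound on weak del Pezzo surfaces with a smooth anticanonical curve. They also proved that dominant components of the space of rational curves are separable on $F$-split del Pezzo surfaces of degree at least $2$. See \cite{KLSW} for further results in genus $0$ when $p>3$.
\item On a K3 surface the expected bound is $g$. It is a hypothesis of the regeneration theorem of Chen, Gounelas and Liedtke \cite[Theorem B]{CGL}. In characteristic $p$ it was known under restrictions on the genus or on the singularities of the curve; see \cite[\S2.3]{CGL} and \cite{IIL}.
\end{itemize}

\subsection{Notation}
Let $k$ be an algebraically closed field of characteristic $p\ge0$, and $\ell\ne p$ a prime. We write $H^i$ for \'etale cohomology with coefficients in $\Ql$, and omit Tate twists. Let $S$ be a smooth connected projective surface over $k$, and $E\subset S$ a reduced curve, possibly empty.

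A \emph{family} is an integral locally closed subscheme $V$ of the Hilbert scheme of $S$ whose geometric points are integral curves. Put $L=k(V)$. Let $\Gamma\subset S_{\bar L}$ be the geometric generic member, $f\colon C\to S_{\bar L}$ its normalization, and $g$ the genus of $C$. Then $g$ is also the geometric genus of a general closed member.

Suppose $\dim V>0$, so that $\Gamma\not\subset E$. Call $q\in f^{-1}(E)$ \emph{fixed} if $f(q)$ is a $k$-point of the smooth locus of $E$. Let $P$ be the reduced divisor formed by the other points of $f^{-1}(E)$, and set
\[
b=\deg P,\qquad \nu=-(K_S+E)\cdot\Gamma+b .
\]
Thus $b$ counts the branches that meet $E$ at unassigned points. In the notation of \cite[Theorem 1.2]{Ty} we have $b\le|\beta|$, and the expected bound is $g+\nu-1$. If $E=\emptyset$, then $\nu=-K_S\cdot\Gamma$.

A class in $H^2(S\setminus E)$ is \emph{transcendental} if it is not a $\Ql$-linear combination of divisor classes. Such a class exists if and only if $b_2(S)>\rho(S)$ or $H^1(S)\to H^1(E)$ is not surjective (Lemma \ref{lem:criterion}).

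For $p>0$, the pair $(S,E)$ is \emph{$F$-split} if $\cO_S\to F_*\cO_S$ has a splitting whose associated section $\theta\in H^0(S,\omega_S^{1-p})$ satisfies $\operatorname{div}\theta\ge(p-1)E$; see \cite[\S1.3]{BK}.

\subsection{New results}

\begin{maintheorem}\label{thm:A}
If $H^2(S\setminus E)$ contains a transcendental class, then every positive-dimensional family satisfies
\[
\dim V\le g+\max(b-1,0).
\]
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
If $p>0$ and $(S,E)$ is $F$-split, then every positive-dimensional family satisfies
\[
\dim V\le h^0\bigl(C,\ \omega_C(P)\otimes f^*\cO_S(-K_S-E)\bigr)\le g+\max(\nu-1,0).
\]
\end{maintheorem}

There is no restriction on the size of $p$, on the class, genus or singularities of the curves, or on the position of the assigned points on the smooth locus of $E$.

A smooth toric surface with its boundary satisfies both hypotheses, and has $K_S+E\sim0$. So each theorem, applied to a toric resolution, contains the main theorem of \cite{Ty}. Neither hypothesis implies the other. The plane with a supersingular smooth cubic satisfies only the first. An Enriques surface with ordinary K3 cover, for $p>2$ and $E=\emptyset$, satisfies only the second.

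\begin{corollary}\label{cor:rational}
\leavevmode
\begin{enumerate}
\item Let $S$ be rational and let $D\in|-K_S|$ satisfy $H^1(D_{\rm red})\ne0$; for example, $D$ is a smooth curve of genus one or a cycle of rational curves. Then $\dim V\le g+\max(\nu-1,0)$ for every reduced $E\subset D$ and every positive-dimensional family.
\item On any del Pezzo surface, the Severi variety of integral curves of geometric genus $g$ in any linear system $|\mathcal L|$ is empty or of pure dimension $-K_S\cdot\mathcal L+g-1$.
\item On a weak del Pezzo surface, the bound $\dim V\le-K_S\cdot\Gamma+g-1$ holds for all positive-dimensional families if and only if $|-K_S|$ has a smooth member.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:K3}
If $b_2(S)>\rho(S)$, then $\dim V\le g$ for every family. This applies to every K3 surface of finite height. On an abelian surface in characteristic $p>0$, the bound $\dim V\le g$ holds for all families if and only if the surface is not supersingular.
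\end{corollary}

In particular, on a K3 surface of finite height every integral curve ``deforms in the expected dimension'' in the sense of \cite{CGL}. So that hypothesis of the regeneration theorem is automatic there.

\begin{maintheorem}\label{thm:C}
Let $p>0$ and let $S$ be a del Pezzo surface with $K_S^2\ge3$. The following are equivalent.
\begin{enumerate}
\item The general member of every family with $\dim V=-K_S\cdot\Gamma+g-1$ has at worst nodes.
\item $S$ is not the Fermat cubic surface in characteristic $2$.
\end{enumerate}
\end{maintheorem}

The toric cases of Theorem \ref{thm:C} are those with $K_S^2\ge6$, for which see \cite{CHT23,CHT25}. The new surfaces are those of degree $3$, $4$ and $5$. We do not treat nodality in degrees $1$ and $2$.

\subsection{Methods}
The proof of Theorem \ref{thm:A} follows the idea of Mumford's theorem on zero-cycles \cite{Mu} and of Bloch's $\ell$-adic version of it \cite[Appendix to Lecture 1]{Bl}. A family that is too large makes a generic zero-cycle on $S\setminus E$ move along an affine line, and a transcendental class forbids this. The case $g=0$, $E=\emptyset$ goes back to Shioda \cite{Sh}.

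For Theorem \ref{thm:B} we use first-order deformations of the embedded curve. These give $\dim V$ independent rational differentials on $C$, which may have poles over the singular points of $\Gamma$. We remove the poles by iterating the Cartier operator, and the splitting guarantees that independence is not lost. That a splitting can obstruct inseparable families of rational curves was shown by Patakfalvi and Zdanowicz \cite{PZ}, for varieties with trivial canonical bundle.

Theorem \ref{thm:C} follows by applying both bounds to anticanonical curves through a singular point of $\Gamma$.

\section{Preliminaries}

Let $\Omega\supset k$ be algebraically closed and $\Gamma\subset S_\Omega$ an integral curve. Write $\dim_k\Gamma$ for the least transcendence degree over $k$ of a field of definition of $\Gamma$. This is the dimension of the closure of its Hilbert point. Thus $\Gamma$ is, up to extension of scalars, the geometric generic member of a family of dimension $\dim_k\Gamma$. For an algebraically closed field $k'$ with $k\subset k'\subset\Omega$ we have
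\begin{equation}\label{eq:trdeg}
\dim_{k'}\Gamma\ge\dim_k\Gamma-\trdeg(k'/k).
\end{equation}

We recall the Cartier operator $\kappa$ on top-degree forms. Let $N$ be a function field over a perfect field of characteristic $p>0$, with separating transcendence basis $t_1,\dots,t_d$. Put $dt=dt_1\wedge\dots\wedge dt_d$ and $r=p^e$. Every $a\in N$ is uniquely of the form $\sum_{0\le\mu_i<r}a_\mu^r\,t^\mu$, and
\begin{equation}\label{eq:cartier}
\kappa^e(a\,dt)=a_{(r-1,\dots,r-1)}\,dt .
\end{equation}
This is independent of the basis. Hence $\kappa$ commutes with finite separable extensions and with external products. Let $\omega\neq0$ be any rational $2$-form on $S$. A section $\theta=h\,\omega^{1-p}$ of $\omega_S^{1-p}$ defines a splitting exactly when
\begin{equation}\label{eq:split}
\kappa(h\omega)=\omega
\end{equation}
(see \cite[\S1.3]{BK}). This condition involves only the function field.

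\begin{lemma}\label{lem:criterion}
$H^2(S\setminus E)$ contains a transcendental class if and only if $b_2(S)>\rho(S)$ or $H^1(S)\to H^1(E)$ is not surjective.
\end{lemma}

\begin{proof}
Use the exact sequence
\[
H^2_E(S)\to H^2(S)\to H^2(S\setminus E)\xrightarrow{\ \partial\ }H^3_E(S)\to H^3(S).
\]
The first group is spanned by the classes of the components of $E$. The last map is Poincar\'e dual to $H^1(S)\to H^1(E)$. Every divisor on $S\setminus E$ extends to $S$.
\end{proof}

\begin{lemma}\label{lem:fixed}
It suffices to prove Theorems \ref{thm:A} and \ref{thm:B} when there are no fixed points.
\end{lemma}

\begin{proof}
Let $s\in E(k)$ be the image of a fixed point. Let $\pi\colon S'\to S$ be the blow-up of $s$, with exceptional curve $R$. Let $E'$ and $\Gamma'$ be the strict transforms. Then $\dim_k\Gamma'=\dim_k\Gamma$ and $K_{S'}+E'=\pi^*(K_S+E)$. A point of $C$ over $s$ maps either outside $E'$ or to the $k$-point $R\cap E'$, where $E'$ is smooth. So $P$ and the asserted bounds are unchanged.

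The hypotheses are preserved too. The complement of $S\setminus E$ in $S'\setminus E'$ is $R\setminus E'\cong\Aff^1$. Since $H^1(\Aff^1)=0$, the Gysin sequence shows that $H^2(S'\setminus E')\to H^2(S\setminus E)$ is surjective. Any lift of a transcendental class is transcendental.

For Theorem \ref{thm:B}, write $\theta=h\,\omega^{1-p}$ with $\omega$ a generator of $\omega_S$ at $s$. Along $R$, the form $\omega$ has a simple zero and $h$ vanishes to order at least $p-1$. So $\theta$ is regular on $S'$ and splits $(S',E')$.

Since $0\le E'\cdot\Gamma'<E\cdot\Gamma$, finitely many such steps remove all fixed points.
\end{proof}

Let $n=\dim V>0$. Let $\cX\subset V\times S$ be the universal curve and $M=k(\cX)$. The projection $\cX\to S$ is dominant. The generic fibre $\Gamma_L$ of $\cX\to V$ is geometrically integral, so $M$ and $\bar L$ are linearly disjoint over $L$.

Fix a separating transcendence basis $u_1,\dots,u_n$ of $L/k$ and a separating variable $z$ of $M/L$. Write the pull-back of a rational $2$-form $\omega$ on $S$ as
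\[
\sum_{i=1}^n w_i\,dz\wedge du_i+\sum_{i<j}w_{ij}\,du_i\wedge du_j,
\qquad\text{and put}\qquad
\eta_i(\omega)=w_i\,dz\in\Omega^1_{M/L}.
\]
The $\eta_i(\omega)$ are rational differentials on $C$. They do not depend on $z$, and they are $k(S)$-linear in $\omega$.

Let $\cX^n$ be the $n$-fold fibre product of $\cX$ over $V$. It is irreducible of dimension $2n$, and its function field $M_n$ is the fraction field of $M\otimes_L\dots\otimes_LM$. Denote the $j$-th embedding $M\to M_n$ by $a\mapsto a^{(j)}$. For the evaluation map $\ev\colon\cX^n\to S^n$ we have
\begin{equation}\label{eq:det}
\ev^*(\omega^{\boxtimes n})=\pm\det\bigl(w_i^{(j)}\bigr)\,dz^{(1)}\wedge\dots\wedge dz^{(n)}\wedge du_1\wedge\dots\wedge du_n ,
\end{equation}
because only the $j$-th factor can contribute $dz^{(j)}$.

\begin{lemma}\label{lem:etale}
The map $\ev$ is dominant and generically \'etale.
\end{lemma}

\begin{proof}
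Let $x,y$ be \'etale coordinates on an open subset of $S$, and $\Phi$ a local equation of $\cX$. We may assume $\Phi_y\ne0$ in $M$. Then
\[
\eta_i(dx\wedge dy)=-\Phi_{u_i}\,dx/\Phi_y .
\]
The function $\Phi_{u_i}$ represents the image of $\partial/\partial u_i$ in the tangent space $H^0(\Gamma_L,\cO_{\Gamma_L}(\Gamma_L))$ of the Hilbert scheme. These images are linearly independent over $L$, since $V$ is a subscheme of the Hilbert scheme. Hence, for $\omega=dx\wedge dy$, the $w_i$ are linearly independent over $L$. Therefore
\[
\det\bigl(w_i^{(j)}\bigr)=\sum_{\pi\in\mathfrak S_n}\operatorname{sgn}(\pi)\,w_{\pi(1)}\otimes\dots\otimes w_{\pi(n)}\ne0 .
\]
By \eqref{eq:det}, the Jacobian of $\ev$ is not zero.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}

Put $U=S\setminus E$. By Lemma \ref{lem:fixed} we may assume $f^{-1}(U)=C\setminus P$. Only this equality will be used. So, after blowing up outside $U$, we may also assume that $S\setminus U$ is a simple normal crossing divisor, again called $E$. Suppose, for a contradiction, that
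\[
\dim V\ge n_0:=g+\max(b,1).
\]

\begin{lemma}\label{lem:relation}
There exist $m\ge1$, a smooth connected projective variety $Y$ with a simple normal crossing divisor $D$, and morphisms $x_1,\dots,x_m,y_1,\dots,y_m\colon Y\to S$ sending $Y\setminus D$ into $U$, such that:
\begin{enumerate}
\item[(i)] $x=(x_1,\dots,x_m)\colon Y\to S^m$ is surjective and generically finite;
\item[(ii)] $y_m$ is not surjective;
\item[(iii)] $\sum_i x_i^*\sigma=\sum_i y_i^*\sigma$ in $H^2(Y\setminus D)$ for every $\sigma\in H^2(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be an algebraic closure of $\bar L(C^{n_0})$, and let $a_1,\dots,a_{n_0}\in C(\Omega)$ be the tautological points. They are distinct and lie outside $P$. By Lemma \ref{lem:etale}, the tuple $(f(a_i))$ lies over the generic point of the $k$-variety $S^{n_0}$.

By Riemann--Roch, $H^0(C_\Omega,\cO(\sum a_i-P))$ has dimension at least $1$ if $b>0$, and at least $2$ if $b=0$. In both cases it contains a non-constant function $\varphi$. After renumbering, the polar divisor of $\varphi$ is $a_1+\dots+a_m$. Put $\psi=1/\varphi$ and $C'=\psi^{-1}(\Aff^1_\Omega)$. Then $\psi\colon C'\to\Aff^1_\Omega$ is finite and flat of degree $m$, and $\psi^*(0)=a_1+\dots+a_m$. Since $\varphi$ vanishes on $P$, we have $f(C')\subset U_\Omega$.

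Choose a regular function $h$ on an open subset of $U$, defined over $k$, such that $h\circ f$ is not constant. On its domain in $C'$, the function $h\circ f$ omits only finitely many values. So $h(f(c))\in k$ for some $c\in C'(\Omega)$. Then $f(c)$ does not lie over the generic point of $S$. Put $t=\psi(c)$, and write $\psi^*(t)=c_1+\dots+c_m$ with $c_m=c$.

Spread these data out over an affine $k$-variety $W$ with $k(W)\subset\Omega$. We obtain a smooth relative curve $\mathcal C'\to W$, a finite flat map $\psi\colon\mathcal C'\to\Aff^1\times W$, a map $f\colon\mathcal C'\to U$, sections $a_i$ and $c_i$, and a function $t$ on $W$. We may assume that any two of the $a_i$ are disjoint, and any two of the $c_i$ are equal or disjoint. Put $x_i=f\circ a_i$ and $y_i=f\circ c_i$.

The trace $\psi_*f^*\sigma$ lies in $H^2(\Aff^1\times W)=H^2(W)$. So it has the same restriction to the sections $0$ and $t$. The trace of a finite flat map commutes with base change and counts points with multiplicity \cite[XVII, 6.2.3]{SGA4}. Hence these restrictions are $\sum x_i^*\sigma$ and $\sum y_i^*\sigma$.

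The map $(x_i)\colon W\to U^m$ is dominant and $y_m$ is not. Replace $W$ by a closed subvariety that is generically finite and dominant over $U^m$. Choose a projective compactification of $W$ to which all $2m$ maps to $S$ extend. Now apply de Jong's alteration theorem \cite[Theorem 4.1]{dJ} to it and its boundary.
\end{proof}

We use two standard facts. First, pull-back along a surjective morphism of smooth projective varieties is injective on $H^*$. Second, for a variety $W$ put $\cH^*(W)=\varinjlim H^*(W')$, the limit over the dense open subsets $W'$. Then $x^*\colon\cH^*(S^m)\to\cH^*(Y)$ is injective: shrink until $x$ is finite and flat, and take traces.

Let $\sigma\in H^2(U)$ be transcendental. For a component $A$ of $E$ put $A^\circ=A\setminus\operatorname{Sing}E$. Since $H^3_{\operatorname{Sing}E}(S)=0$, purity gives an injection
\begin{equation}\label{eq:res}
H^3_E(S)\hookrightarrow\bigoplus_AH^1(A^\circ).
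\end{equation}
The components $\alpha_A$ of the image of $\partial\sigma$ are the residues of $\sigma$. There are three cases.

\subsection*{Case 1: all $\alpha_A$ vanish}
Then $\sigma$ extends to $S$, so $b_2(S)>\rho(S)$. The intersection form is non-degenerate on $H^2(S)$ and on the span of the divisor classes. We may therefore replace $\sigma$ by a class in $H^2(S)$ that is orthogonal to all curves and has $\sigma^2\ne0$.

Put $\gamma=\sum x_i^*\sigma-\sum y_i^*\sigma\in H^2(Y)$. By (iii), $\gamma$ is a $\Ql$-combination of the components of $D$. It has degree zero on every curve in $Y$, because $\sigma$ has degree zero on every curve in $S$. These are linear conditions with rational coefficients, so $\gamma$ is a $\Ql$-combination of numerically trivial divisors. Numerical and homological equivalence agree for divisors, by Matsusaka's theorem. Hence $\gamma=0$.

Also $y_m^*\sigma=0$, since $y_m(Y)$ is a point or a curve. Thus $\sum_{i\le m}x_i^*\sigma=\sum_{i<m}y_i^*\sigma$. The right side is pulled back from $S^{m-1}$, so its $2m$-th power is zero. The $2m$-th power of the left side is
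\[
\frac{(2m)!}{2^m}\,x^*\bigl((\sigma^2)^{\boxtimes m}\bigr)\ne0 .
\]
This is a contradiction.

\subsection*{Case 2: some $\alpha_A$ does not extend to $A$}
Then $\alpha_A$ has a non-zero residue at a point $s\in A$. Take the residue of $\sigma^{\boxtimes m}$ along $A\times S^{m-1}$, and then along $\{s\}\times S^{m-1}$. The result is a non-zero multiple of $\sigma^{\boxtimes(m-1)}$. Residues are defined on $\cH^*$, so by induction $\sigma^{\boxtimes m}\ne0$ in $\cH^{2m}(S^m)$.

We have $\sigma^2=0$, since $U$ is not proper and so $H^4(U)=0$. We also have $y_m^*\sigma=0$ in $\cH^2(Y)$, since $y_m$ generically factors through an affine curve or a point. So (iii) gives, in $\cH^{2m}(Y)$,
\[
m!\,x^*(\sigma^{\boxtimes m})=\Bigl(\sum_{i\le m}x_i^*\sigma\Bigr)^m=\Bigl(\sum_{i<m}y_i^*\sigma\Bigr)^m=0 .
\]
This contradicts the injectivity of $x^*$.

\subsection*{Case 3: every $\alpha_A$ lies in $H^1(A)$, and $\alpha_{A_0}\ne0$ for some $A_0$}
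By \eqref{eq:res} we have
\[
\partial\sigma=\sum_A\alpha_A\cup\operatorname{cl}(A),
\]
where $\operatorname{cl}(A)\in H^2_A(S)$ is the class of the Cartier divisor $A$. The map $\partial$, the cup product and the class of a Cartier divisor all commute with pull-back. Let $\phi$ be one of the $2m$ maps $x_i,y_i$, and $B$ a component of $D$. It follows that the residue of $\phi^*\sigma$ along $B$ is
\begin{equation}\label{eq:pullres}
\sum_{A\supset\phi(B)}\ord_B(\phi^*A)\,(\phi|_B)^*\alpha_A\ \in\ H^1(B)\subset H^1(B\setminus\operatorname{Sing}D).
\end{equation}

We next choose a stratum of $D$. Let $t_i$ be the pull-back, under the $i$-th projection, of an equation of $A_0$ at its generic point. The $t_i$ are regular parameters of the local ring of $S^m$ at the generic point of $A_0^m$. The corresponding lexicographic valuation $v$ dominates this ring, and $v(t_1),\dots,v(t_m)$ are linearly independent over $\mathbb Z$. Extend $v$ to $k(Y)$, and let $Z\subset Y$ be the closure of its centre. Then $x(Z)=A_0^m$.

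Let $B_1,\dots,B_r$ be the components of $D$ containing $Z$. At the generic point of $Z$, each $x^*t_i$ is a unit times a monomial in equations of the $B_j$. Since the $v(t_i)$ are independent, so are the vectors
\[
e_i=\bigl(\ord_{B_j}(x_i^*A_0)\bigr)_j\in\mathbb Z^r,\qquad i=1,\dots,m.
\]
Thus $r\ge m$. On the other hand $m\le\dim Z\le2m-r$. So $r=m$ and $Z$ is a component of $B_1\cap\dots\cap B_m$. In particular $Z$ is smooth.

For each of the maps $\phi$, define
\[
T(\phi)=\sum_{A\supset\phi(Z)}\bigl(\ord_{B_j}(\phi^*A)\bigr)_j\otimes(\phi|_Z)^*\alpha_A\ \in\ \Ql^m\otimes H^1(Z).
\]
Its $j$-th coordinate is the restriction to $Z$ of the class \eqref{eq:pullres} for $B=B_j$. So (iii) gives
\begin{equation}\label{eq:rank}
\sum_{i=1}^mT(x_i)=\sum_{i=1}^mT(y_i).
\end{equation}

If $\phi(Z)$ is a point, then $T(\phi)=0$. Otherwise at most one $A$ contains $\phi(Z)$. So every $T(\phi)$ is a tensor of rank at most one. The irreducible set $y_m(Y)$ has dimension at most one and meets $U$, so it meets $E$ in a finite set. Hence $T(y_m)=0$, and the right side of \eqref{eq:rank} has rank at most $m-1$.

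The left side is $\sum e_i\otimes(x_i|_Z)^*\alpha_{A_0}$. The classes $(x_i|_Z)^*\alpha_{A_0}$ are linearly independent, by the K\"unneth formula and the surjectivity of $Z\to A_0^m$. So the left side has rank $m$. This contradiction proves Theorem \ref{thm:A}. \qed

\section{Proof of Theorem \ref{thm:B}}

We keep the notation of Lemma \ref{lem:etale}. The forms $\eta_i(\omega)$ can have poles where $\omega$ is regular. For example, take $y^2=x^p+u$ with $p$ odd, parametrized by $x=t^2-u^{1/p}$ and $y=t^p$. Then $\eta(dx\wedge dy)=t^{1-p}dt$. Such poles never have residues.

\begin{lemma}\label{lem:nores}
Let $q\in C(\bar L)$. If $\omega$ is regular at the image of $q$ in $S$, then $\Res_q\eta_i(\omega)=0$.
\end{lemma}

\begin{proof}
Let $X$ be the normalization of $\cX$. Its generic fibre $X_L$ is a regular curve, and $k$ is perfect. After shrinking $V$ we may therefore assume that $X$ and $V$ are smooth over $k$, that $X\to V$ is flat, and that the $du_i$ form a basis of $\Omega^1_V$. The relative dualizing sheaf of $X/V$ is then $\omega_X\otimes\omega_V^{-1}$. On $X$ we have
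\[
\omega\wedge\bigwedge_{j\ne i}du_j=\pm\,w_i\,dz\wedge du_1\wedge\dots\wedge du_n .
\]
So $\eta_i(\omega)$ is a regular section of the relative dualizing sheaf near the image of $q$. By base change, it is a regular section of the dualizing sheaf of the integral curve $X_{\bar L}$ near the image $\bar q$ of $q$.

By Rosenlicht's description of this sheaf \cite[\S5.2]{Co}, the residues of $\eta_i(\omega)$ at the points of $C$ over $\bar q$ add up to zero. But $q$ is the only such point. Indeed, $X_{L^{\rm sep}}$ is normal, and $C$ is its normalization in a purely inseparable extension of its function field. So $C\to X_{L^{\rm sep}}$ is injective.
\end{proof}

By Lemma \ref{lem:fixed} we may assume that $P$ is the reduced preimage of $E$. Write the splitting as $\theta=h\,\omega^{1-p}$. For $r=p^e$ put $h_e=h^{(r-1)/(p-1)}$. Since $h_e=h\,h_{e-1}^p$, equation \eqref{eq:split} gives
\begin{equation}\label{eq:splite}
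\kappa^e(h_e\omega)=\omega .
\end{equation}
Using the Cartier operator of $C$ over the perfect field $\bar L$, define
\[
\xi_i=\kappa^e\bigl(\eta_i(h_e\omega)\bigr)\otimes\omega^{-1},\qquad i=1,\dots,n.
\]
Replacing $\omega$ by $a\omega$ multiplies $h_e\omega$ by $a^r$, and so leaves $\xi_i$ unchanged. Thus $\xi_i$ is a well-defined rational section of $\omega_C\otimes f^*\omega_S^{-1}$, depending on $e$.

\subsection*{Step 1: for every $e$, the $\xi_i$ are linearly independent over $\bar L$}
Write $\eta_i(h_e\omega)=w_i\,dz$. By Lemma \ref{lem:etale}, $M_n$ is a finite separable extension of $k(S^n)$. So \eqref{eq:det} and \eqref{eq:splite} give
\begin{equation}\label{eq:nonzero}
\kappa^e\Bigl(\det\bigl(w_i^{(j)}\bigr)\,dz^{(1)}\wedge\dots\wedge dz^{(n)}\wedge du_1\wedge\dots\wedge du_n\Bigr)=\pm\ev^*(\omega^{\boxtimes n})\ne0,
\end{equation}
where $\kappa$ is now the Cartier operator of $M_n$ over $k$.

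Let $LM^r$ be the subfield of $M$ generated by $L$ and the $r$-th powers. Then $M=\bigoplus_{a=0}^{r-1}LM^r\,z^a$. Let $c_i\in LM^r$ be the coefficient of $z^{r-1}$ in $w_i$. Every element of $LM^r$ is an $r$-th power in $\bar L(C)$. So, on $C$, formula \eqref{eq:cartier} gives
\[
\kappa^e(w_i\,dz)=c_i^{1/r}dz .
\]

Suppose the $\xi_i$ are dependent. Then the $c_i$ are dependent over $\bar L$, and hence over $L$ by linear disjointness. So $\det(c_i^{(j)})=0$. Expand $\det(w_i^{(j)})$ in monomials in the $z^{(j)}$ with exponents less than $r$, with coefficients in $LM_n^r$. The coefficient of $(z^{(1)}\cdots z^{(n)})^{r-1}$ is $\det(c_i^{(j)})=0$. Moreover
\[
LM_n^r=\bigoplus_{0\le\mu_i<r}M_n^r\,u^\mu .
\]
By \eqref{eq:cartier}, the left side of \eqref{eq:nonzero} is therefore zero. This is a contradiction.

\subsection*{Step 2: for large $e$, the $\xi_i$ are regular sections of $\omega_C(P)\otimes f^*\cO_S(-K_S-E)$}
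Let $q\in C(\bar L)$ and $m=\ord_q(f^*E)\ge0$. We must show that $\ord_q\xi_i\ge\max(m-1,0)$, where the order is taken in $\omega_C\otimes f^*\omega_S^{-1}$.

Choose $\omega$ to generate $\omega_S$ at the image of $q$ in $S$. Then $h$ is regular there, and $\ord_qh_e\ge(r-1)m$. In a uniformizer $t$ at $q$,
\begin{equation}\label{eq:local}
\kappa^e\Bigl(\sum_ja_jt^j\,\frac{dt}t\Bigr)=\sum_ja_{rj}^{1/r}t^j\,\frac{dt}t .
\end{equation}
Hence
\[
\ord_q\xi_i+1\ \ge\ \frac{(r-1)m+\ord_q\eta_i(\omega)+1}{r}.
\]
For all but finitely many $q$ we have $m=0$ and $\ord_q\eta_i(\omega)\ge0$. At these points the right side is positive, so $\ord_q\xi_i\ge0$ for every $e$.

At each of the remaining points the right side tends to $m$ as $e\to\infty$. The left side is an integer, so $\ord_q\xi_i\ge m-1$ for large $e$. This suffices if $m>0$. If $m=0$, the form $\kappa^e(\eta_i(h_e\omega))$ has at most a simple pole at $q$. By \eqref{eq:local}, its residue is the $r$-th root of $\Res_q\eta_i(h_e\omega)$, which is zero by Lemma \ref{lem:nores}. So there is no pole.

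\medskip
Steps 1 and 2 prove the first inequality of Theorem \ref{thm:B}. The line bundle there has degree $2g-2+\nu$. By Riemann--Roch, its space of sections has dimension $g+\nu-1$ if $\nu\ge1$, and at most $g$ otherwise. \qed

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:rational}]
(1) Since $H^1(S)=0$, Lemma \ref{lem:criterion} shows that Theorem \ref{thm:A} applies to $(S,D_{\rm red})$. Consider a point of $f^{-1}(D_{\rm red})$ that is not fixed for $D_{\rm red}$. Either it belongs to the divisor $P$ defined by $E$, or it lies over a component of $D$ not contained in $E$. So there are at most $b+(D-E)\cdot\Gamma=\nu$ such points.

(2) Every del Pezzo surface has a smooth anticanonical curve: the Du Val del Pezzo surfaces without one are classified in \cite[Theorem 1.4]{KN}, and all are singular. As $-K_S\cdot\mathcal L\ge1$, part (1) with $E=\emptyset$ gives the upper bound. The lower bound for every component is the usual estimate for the space of maps, valid on any smooth surface; see \cite[proof of Proposition 2.7]{CHT23}.

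(3) A moving curve has $-K_S\cdot\Gamma\ge1$ by the Hodge index theorem. So (1) gives the bound if $|-K_S|$ has a smooth member. If it has none, the anticanonical curves are rational and move in dimension $K_S^2>K_S^2-1$, as observed in \cite[\S1.1]{BLRT}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:K3}]
The first assertion is Theorem \ref{thm:A} with $E=\emptyset$. A K3 surface of finite height has $\rho\le20<22=b_2$. A non-supersingular abelian surface has $\rho\le4<6=b_2$.

Let $S$ be a supersingular abelian surface. The supersingular locus in the moduli space of curves of genus $2$ has dimension one \cite{KO}. Let $C$ be the curve over a geometric generic point of this locus. It is defined over an algebraically closed field $\Omega$ of transcendence degree one over $k$. All supersingular abelian surfaces over $\Omega$ are isogenous. Let $\Gamma$ be the image of $C\subset J(C)$ under an isogeny $J(C)\to S_\Omega$.

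The curve $\Gamma$ is not a translate of an elliptic curve, so its geometric genus is $2$. By Riemann--Hurwitz, its normalization is a Frobenius twist of $C$. The moduli point of the normalization is therefore an $\Omega$-point that is not a $k$-point.

Now translate $\Gamma$ by a geometric generic point $a$ of $S_\Omega$. An algebraically closed field of definition of $\Gamma+a$ over $k$ contains the coordinates of this moduli point, hence contains $\Omega$. Also $\dim_\Omega(\Gamma+a)=2$, because $\Gamma$ has finite stabilizer. So $\dim_k(\Gamma+a)=3>2=g$.
\end{proof}

On a unirational K3 surface the bound fails already for $g=0$. According to the recent preprint \cite{Zo}, every supersingular K3 surface of Artin invariant at most $9$ is unirational.

\section{Proof of Theorem \ref{thm:C}}

Let $p>0$ and let $S$ be a del Pezzo surface with $K_S^2\ge3$. We embed $S$ by the very ample system $|-K_S|$.

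\begin{lemma}\label{lem:smooth}
Every point $s\in S(k)$ lies on a smooth anticanonical curve.
\end{lemma}

\begin{proof}
The hyperplanes that contain some tangent plane of $S$ form an irreducible proper closed subset of the dual projective space. Suppose it contains all hyperplanes through $s$. Then it consists exactly of these, so every tangent plane contains $s$. A vector representing $s$ then gives a non-zero section of $T_S(-1)=T_S\otimes\omega_S\cong\Omega^1_S$. This is impossible on a rational surface.
\end{proof}

\begin{lemma}\label{lem:node}
If $S$ is not the Fermat cubic in characteristic $2$, then each point of a dense open subset of $S$ is a node of some anticanonical divisor. On the Fermat cubic in characteristic $2$, no anticanonical divisor has a node.
\end{lemma}

\begin{proof}
Let $p=2$, let $a$ be a point of the Fermat cubic, and let $v$ lie in the tangent plane $\sum a_i^2v_i=0$. Then
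\[
\sum(a_i+v_i)^3=\sum a_iv_i^2+\sum v_i^3 .
\]
The quadratic part is a square. This proves the last assertion.

In general, the anticanonical sections singular at a varying point form a vector bundle over $S$. Having a node at that point is an open condition on this bundle. So it suffices to find one anticanonical divisor with a node.

For $\PP^1\times\PP^1$ take the toric boundary. Otherwise $S$ is the blow-up of $\PP^2$ at $r\le6$ points $p_i$, no three collinear. It suffices to find three non-concurrent lines such that each $p_i$ lies on exactly one of them, and to take their strict transforms. If $r\le5$, add general points until there are five, and take $p_1p_2$, $p_3p_4$ and a general line through $p_5$.

Let $r=6$, and suppose that for every partition of the points into three pairs the three lines are concurrent. Take $p_1,p_2,p_3$ to be the coordinate points and $p_4=(1:1:1)$. The line $p_5p_6$ then contains $(1:1:0)$, $(1:0:1)$ and $(0:1:1)$. So $p=2$, and
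\[
p_5=(1:a:1+a),\qquad p_6=(1:c:1+c)
\]
for some $a,c\in k$. Concurrence of $p_1p_2$, $p_3p_5$, $p_4p_6$ gives $ac=1$. Concurrence of $p_1p_3$, $p_2p_5$, $p_4p_6$ gives $(1+a)(1+c)=1$. So $a$ and $c$ are the two roots of $t^2+t+1$.

Thus there is at most one exceptional surface, and only for $p=2$. By the first paragraph it is the Fermat cubic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
On the Fermat cubic in characteristic $2$, the tangent section at a point lying on no line is an integral singular cubic. It is not nodal, by Lemma \ref{lem:node}. These rational curves form a family of dimension $2=-K_S\cdot\Gamma-1$. So (1) implies (2).

Now assume (2). Let $d=-K_S\cdot\Gamma$ be the degree of $\Gamma$, and suppose that $n=\dim V=d+g-1$. Having at worst nodes is an open condition. So it suffices to show that every singular point $s\in S(\bar L)$ of $\Gamma$ is a node.

Let $\mu\ge2$ be the multiplicity of $\Gamma$ at $s$. As $\Gamma$ is not a line, $\mu\le d-1$. Let $k'$ be the algebraic closure of $k(s)$ in $\bar L$, and put $\tau=\trdeg(k'/k)\le2$. We now use $k'$ as the ground field.

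\medskip
\emph{Step 1: $\mu=\tau=2$.}
By Lemma \ref{lem:smooth}, there is a smooth anticanonical curve $E\subset S_{k'}$ through $s$. It has genus one, so $S_{k'}\setminus E$ carries a transcendental class. If $\dim_{k'}\Gamma>0$, the points of $C$ over $s$ are fixed, and so $b\le d-\mu$. Theorem \ref{thm:A} gives
\[
\dim_{k'}\Gamma\le g+d-\mu-1=n-\mu .
\]
This also holds if $\dim_{k'}\Gamma=0$. By \eqref{eq:trdeg}, $n-\tau\le n-\mu$. Hence $\mu=\tau=2$.

\medskip
\emph{Step 2: a nodal boundary.}
Since $\tau=2$, the point $s$ lies over the generic point of $S$. By Lemma \ref{lem:node} we may now take $E$ to be an anticanonical divisor on $S_{k'}$ with a node at $s$.

If $d=3$, then $\Gamma$ is a singular plane cubic and $\Gamma^2=3$. The Hodge index theorem gives $K_S^2=3$. Then $\Gamma$ and $E$ are both the tangent section at $s$, so $s$ is a node of $\Gamma$. From now on let $d\ge4$. Then $\dim_{k'}\Gamma\ge n-2>0$.

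We check that $(S_{k'},E)$ is $F$-split; this is the criterion of Mehta and Ramanathan \cite{MR}. Let $\omega$ be a rational $2$-form with divisor $-E$. Choose formal coordinates at $s$ in which $E$ is $xy=0$. Then $\theta=\omega^{1-p}$ is a unit times $(xy)^{p-1}(dx\wedge dy)^{1-p}$. So the associated map $F_*\cO\to\cO$ sends $1$ to a global function that is non-zero at $s$, hence to a non-zero constant. After scaling, $\theta$ is a splitting, with divisor $(p-1)E$. A splitting cannot vanish to order $p$ or more along a curve, so $E$ is reduced.

As $K_S+E\sim0$, Theorem \ref{thm:B} gives $n-2\le g+\max(b-1,0)$. Since $n-2=g+d-3$ and $d\ge4$, this means
\begin{equation}\label{eq:b}
b\ge d-2 .
\end{equation}

\medskip
\emph{Step 3: $s$ is a node.}
The local intersection number of $\Gamma$ and $E$ at $s$ is at least $4$. If $\Gamma$ is unibranch at $s$, then $b\le1+(d-4)$, contradicting \eqref{eq:b}. So $\Gamma$ has two smooth branches at $s$.

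Suppose they have the same tangent direction $\lambda$. Then $p_a(\Gamma)\ge2$. Adjunction and the Hodge index theorem give $d+2\le\Gamma^2\le d^2/3$. So $d\ge5$.

If $\lambda$ is tangent to a branch of $E$, then each branch of $\Gamma$ meets $E$ with multiplicity at least $3$. Then $b\le2+(d-6)$, again contradicting \eqref{eq:b}.

Otherwise let $k''$ be the algebraic closure of $k'(\lambda)$ in $\bar L$. It has transcendence degree at most $3$ over $k$, so
\[
\dim_{k''}\Gamma\ge n-3>0 .
\]
Let $S'$ be the blow-up of $S_{k''}$ at $s$, and $E'$ the reduced total transform of $E$. On $S'$ the form $\omega$ has divisor $-E'$. So $(S',E')$ is $F$-split and $K_{S'}+E'\sim0$.

The two points of $C$ over $s$ map to the $k''$-point $\lambda$ of the exceptional curve, which is a smooth point of $E'$. They are therefore fixed. At most $d-4$ other points of $C$ lie over $E'$. Theorem \ref{thm:B}, applied over $k''$ to the strict transform of $\Gamma$, gives
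\[
n-3\le g+d-5=n-4 .
\]
This is a contradiction. So the two branches are transverse, and $s$ is a node.
\end{proof}

\begin{thebibliography}{KLSW}

\bibitem[AC]{AC} E. Arbarello, M. Cornalba, \emph{Footnotes to a paper of Beniamino Segre}, Math. Ann. 256 (1981).

\bibitem[BLRT]{BLRT} R. Beheshti, B. Lehmann, E. Riedl, S. Tanimoto, \emph{Rational curves on del Pezzo surfaces in positive characteristic}, Trans. Amer. Math. Soc. Ser. B 10 (2023); arXiv:2110.00596.

\bibitem[Bl]{Bl} S. Bloch, \emph{Lectures on algebraic cycles}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[BK]{BK} M. Brion, S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem[CH]{CH} L. Caporaso, J. Harris, \emph{Counting plane curves of any genus}, Invent. Math. 131 (1998).

\bibitem[CGL]{CGL} X. Chen, F. Gounelas, C. Liedtke, \emph{Curves on K3 surfaces}, Duke Math. J. 171 (2022); arXiv:1907.01207.

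\bibitem[CHT22]{CHT22} K. Christ, X. He, I. Tyomkin, \emph{Degeneration of curves on some polarized toric surfaces}, J. Reine Angew. Math. 787 (2022).

\bibitem[CHT23]{CHT23} K. Christ, X. He, I. Tyomkin, \emph{On the Severi problem in arbitrary characteristic}, Publ. Math. IH\'ES 137 (2023), 1--45.

\bibitem[CHT25]{CHT25} K. Christ, X. He, I. Tyomkin, \emph{The irreducibility of Hurwitz spaces and Severi varieties on toric surfaces}, arXiv:2501.16238.

\bibitem[Co]{Co} B. Conrad, \emph{Grothendieck duality and base change}, Lecture Notes in Math. 1750, Springer, 2000.

\bibitem[dJ]{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).

\bibitem[IIL]{IIL} K. Ito, T. Ito, C. Liedtke, \emph{Deformations of rational curves in positive characteristic}, J. Reine Angew. Math. 769 (2020); arXiv:1803.04448.

\bibitem[KLSW]{KLSW} J. L. Kass, M. Levine, J. P. Solomon, K. Wickelgren, \emph{A relative orientation for the moduli space of stable maps to a del Pezzo surface}, arXiv:2307.01941.

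\bibitem[KO]{KO} T. Katsura, F. Oort, \emph{Families of supersingular abelian surfaces}, Compositio Math. 62 (1987).

\bibitem[KN]{KN} T. Kawakami, M. Nagaoka, \emph{Pathologies and liftability of Du Val del Pezzo surfaces in positive characteristic}, Math. Z. 301 (2022).

\bibitem[MR]{MR} V. B. Mehta, A. Ramanathan, \emph{Frobenius splitting and cohomology vanishing for Schubert varieties}, Ann. of Math. 122 (1985).

\bibitem[Mu]{Mu} D. Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1969).

\bibitem[PZ]{PZ} Zs. Patakfalvi, M. Zdanowicz, \emph{Ordinary varieties with trivial canonical bundle are not uniruled}, Math. Ann. 380 (2021).

\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck, J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 3, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[Sh]{Sh} T. Shioda, \emph{An example of unirational surfaces in characteristic $p$}, Math. Ann. 211 (1974).

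\bibitem[Ty]{Ty} I. Tyomkin, \emph{On Zariski's theorem in positive characteristic}, J. Eur. Math. Soc. 15 (2013), 1783--1803.

\bibitem[Va]{Va} R. Vakil, \emph{Counting curves on rational surfaces}, Manuscripta Math. 102 (2000).

\bibitem[Za]{Za} O. Zariski, \emph{Dimension-theoretic characterization of maximal irreducible algebraic systems of plane nodal curves of a given order $n$ and with a given number $d$ of nodes}, Amer. J. Math. 104 (1982).

\bibitem[Zo]{Zo} H. Zou, \emph{Rational multisections and unirationality of supersingular K3 surfaces}, arXiv:2611.26115.

\end{thebibliography}

\end{document}
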